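\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\E{\mathrm{E}}
\def\I{\mathrm{I}}
\def\h{\mathrm{h}}
\def\KL{\mathrm{KL}}
\def\R{\mathbb{R}}
\def\Id{\mathrm{Id}}
\def\dd{\mathrm{d}}

\title{Public Information and Flexible Information Acquisition\\ with Many Issues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a network of strategic complements hear a free announcement about an $n$-dimensional state and then buy further information at a cost proportional to mutual information. We solve this game for large $n$, allowing arbitrary strategies, heterogeneous costs, and any symmetric network. The solution describes every equilibrium that maximizes the potential on a neighborhood whose radius is not exponentially small. Information is nested along links, and each agent learns until her posterior variance reaches a threshold that the network determines and public information does not affect. Public information therefore crowds out private information exactly one for one and does not raise uncertainty, in contrast to the Gaussian equilibrium with one issue. We compute the welfare effect for quadratic welfare functions and find the optimal normal announcement. In the symmetric game, we find the optimal announcement among all announcements. The key step is a weakest-link inequality for higher-order expectations.
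\end{abstract}

\section{Introduction}

A central bank talks about many things at once: sectors, regions, and horizons. Firms listen, spend attention on whatever else they want to know, and make many decisions that they would like to align with those of their trading partners. What do they choose to learn, and who ends up knowing what? Can an announcement leave them worse informed by discouraging their own learning? How much should the bank say?

\citet{ui2022} studies these questions with one issue, identical agents, and Gaussian equilibria. He finds that, under strategic complementarity, public information displaces more than its own amount of private information. Uncertainty then rises, and welfare can fall. For a single decision maker, nothing is lost by studying one issue at a time, because the mutual information cost offers no gain from treating independent issues jointly. Indeed, the coding theorem that motivates this cost \citep{sims2003} concerns many decisions taken together. We show that in a game the number of issues matters, and that the game with many issues can be solved in much greater generality than has been possible with one.

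We consider finitely many populations linked by an arbitrary symmetric network of complementarities. Populations differ in their stakes and attention costs, and they may choose any signal about a state in $\R^n$. The game has a potential. We study the equilibria that are stable, in the sense that no small change of the strategy profile raises the potential. The size of the permitted changes may be fixed or may tend to zero at any subexponential rate in $n$. In the standard beauty contest, stability says that no small joint change of behavior benefits everyone. The statements below hold up to errors that vanish per issue.

Our first main result solves the agents' game (Propositions \ref{prop:value} and \ref{prop:structure}). Let $w(S)$ be the potential generated by one unit of variance that is known to the populations in $S$ and to no one else, and let $\lambda(S)$ be the sum of their marginal attention costs. Population $i$ learns until its posterior variance falls to $d_i$, the smallest $d$ at which $i$ belongs to a set maximizing
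\[
w(S)-\frac{\lambda(S)}{2d}.
\]
Of two linked agents, the one with the lower threshold knows the other's action. Thus information is nested, and agents in a population with internal complementarity all make the same errors.

The proof rests on an inequality for chains of expectations. Take $i$'s expectation of $j$'s expectation of $\cdots$ of the state. Its covariance with the state cannot exceed what the least attentive agent in the chain could explain on her own (Lemma \ref{lem:link}). The potential is bounded by a positive combination of these covariances, and one family of nested codebooks attains all the bounds at once.

Our second main result is that public information is neutral (Propositions \ref{prop:total} and \ref{prop:welfare}). The thresholds do not depend on the announcement, so a normal announcement raises nobody's uncertainty. If the policymaker's own uncertainty exceeds the thresholds, then every announcement, of whatever form, leaves each agent's total information unchanged, and its social value equals the attention cost that it saves. The reason for the contrast with one issue is simple. In a Gaussian equilibrium only the announcement is commonly known, which makes a public bit more useful than a private one. With many issues, agents can make the bits they buy common at a negligible extra cost.

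Our third main result concerns optimal disclosure (Propositions \ref{prop:normalopt} and \ref{prop:allopt}). In a network, the best normal announcement either reveals the state or stops exactly at one of the thresholds. In the symmetric game we can drop normality. No announcement whatsoever raises uncertainty, and full disclosure is optimal among all announcements if and only if the welfare weight on volatility is nonnegative. As applications, the harmful effects of public information in the investment game and in the beauty contest disappear.

These results do not describe all equilibria. Playing the Gaussian equilibrium on each issue separately remains an equilibrium for every $n$. Under complementarity, however, it is unstable for large $n$ whenever agents acquire information in it. Under substitutability, the one-issue conclusions hold in every equilibrium and for every $n$ (Proposition \ref{prop:subst}).

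Section \ref{sec:model} presents the model, and Section \ref{sec:subgame} solves the agents' game. Sections \ref{sec:total}, \ref{sec:welfare}, and \ref{sec:optimal} treat total information, welfare, and optimal disclosure. Section \ref{sec:app} gives applications. The appendices contain the proofs.

\subsection{Related literature}

Flexible information acquisition in games is studied by \citet{yang2015}, \citet{rigos2022}, \citet{denti2023}, and \citet{hebertlao2023}. The closest paper is \citet{ui2022}, whose model is the case of one population and one issue. From \citet{uiyoshizawa2015} we take the description of welfare by volatility and dispersion. The use of a potential in quadratic games with incomplete information goes back to \citet{radner1962} and \citet{ui2009}, and \citet{denti2023} uses potentials in games of information acquisition. Local maximizers of a potential are the usual stable outcomes in population games \citep{sandholm2001}.

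\citet{hellwigveldkamp2009} show that complementarity makes agents want to know what others know, and \citet{colombo2014} analyze crowding out when agents choose the precision of a normal signal. Acquisition by networked or heterogeneous players is studied by \citet{denti2017}, \citet{myattwallace2019}, \citet{leister2020}, and \citet{edhanisopi2026}. These papers have a scalar state, and the last three fix the form of the signals. Hierarchies arise through different mechanisms in \citet{herskovicramos2020} and \citet{leister2022}. The expansion of equilibrium actions over walks is standard \citep{ballester2006,golubmorris2017}. Our thresholds are an instance of the decomposition of \citet{fujishige1980}.

Block coding has been used to study coordination and communication by \citet{gossner2006}, \citet{cuff2010}, and \citet{letreusttomala2019}. Our lower bound on the potential combines two known tools: successive refinement \citep{equitzcover1991} and the strong functional representation lemma \citep{lielgamal2018}. To our knowledge, the matching upper bound, the passage from local to approximate global maximality, and the resulting solution of the game are new.

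\section{The model}\label{sec:model}

The state $\theta$ lies in $\R^n$, and we call its coordinates issues. The prior has mean zero and satisfies $\E|\theta|^2\le \bar v n$ for a constant $\bar v$. In period 1, the policymaker commits to an announcement $y$, which is a random variable jointly distributed with $\theta$. Everyone observes $y$ for free. We write $\mu$ for the posterior, $\tilde\theta$ for its mean, and $V$ for the trace of its covariance matrix.

In period 2, a finite set $N$ of populations plays a game. Each population is a continuum of agents of mass one. An agent of population $i$ who chooses $a_i\in\R^n$ receives
\begin{equation}\label{eq:payoff}
-|a_i|^2+2a_i\cdot t_i,\qquad t_i\equiv\beta_i\theta+\sum_{j\in N}\alpha_{ij}A_j,
\end{equation}
plus terms that she cannot affect. Here $A_j$ is the average action of population $j$. Except in Proposition \ref{prop:subst}, we assume that $\beta_i>0$ and that the matrix $G=(\alpha_{ij})$ is symmetric and entrywise nonnegative, with spectral radius $\rho<1$.\footnote{Unequal masses $\pi_i$ with $\pi_i\alpha_{ij}=\pi_j\alpha_{ji}$ reduce to this case after multiplying the actions of $i$ by $\sqrt{\pi_i}$ and the payoffs by $\pi_i$. If $\alpha_{ii}=0$, population $i$ can also be read as a single player.} The case of one population is called the symmetric game, and there we omit subscripts.

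As usual, we identify an agent's signal with her action. A strategy $p_i$ assigns to each state a distribution $p_i(\theta)$ of actions. It costs $\lambda_iI_i$, where $\lambda_i>0$ and $I_i$ is the mutual information of $a_i$ and $\theta$ under $\mu$. Logarithms are natural. Any strategy with a finite second moment and a finite cost is allowed. Actions are independent across agents given $\theta$, so $A_i=\E[a_i|\theta]$. A profile $p=(p_i)_{i\in N}$ is an equilibrium if each $p_i$ maximizes the expectation of \eqref{eq:payoff} net of the cost, taking the function $t_i(\theta)$ as given.\footnote{A best response depends on $\theta$ only through $t_i$, since averaging it given $t_i$ preserves the payoff and would otherwise lower the cost. Hence these profiles are also equilibria when the cost is the mutual information with the target $t_i$, as in \citet{ui2022}.}

The policymaker maximizes
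\begin{equation}\label{eq:W}
W\equiv\E\Big[\sum_i\big(c_{1i}|a_i|^2+c_{3i}\,\theta\cdot A_i\big)+\sum_{i,j}c_{2ij}A_i\cdot A_j-\sum_i\lambda_iI_i\Big].
\end{equation}
The coefficients are arbitrary, except that $c_{2ij}=0$ whenever $\alpha_{ij}=0$. We omit linear terms because their expectations vanish in equilibrium. All parameters of the game and of welfare are held fixed as $n$ grows.

\section{The second-period subgame}\label{sec:subgame}

Fix a posterior $\mu$. Let $\langle f,g\rangle$ be the expectation of $f\cdot g$ given the announcement, and let $\|f\|^2=\langle f,f\rangle$. For $S\subset N$ and a vector $x\in\R^N$, write $x(S)=\sum_{i\in S}x_i$.

\subsection{Stable equilibria}

The potential of the subgame is
\[
\Phi(p)\equiv\sum_i\big(2\beta_i\langle a_i,\theta\rangle-\|a_i\|^2-\lambda_iI_i\big)+\sum_{i,j}\alpha_{ij}\langle A_i,A_j\rangle,
\]
and $\Phi^*$ denotes its supremum. In the beauty contest with loss $(1-\alpha)|a-\theta|^2+\alpha|a-A|^2$, the potential equals each agent's expected net payoff up to a constant.

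\begin{definition}
Let $0<\varepsilon<1$. A profile $p$ is \emph{$\varepsilon$-stable} if $\Phi(p')\le\Phi(p)$ for every profile $p'$ such that, for all $i$, the expected total variation distance between $p_i'(\theta)$ and $p_i(\theta)$ is at most $\varepsilon$.
\end{definition}

The potential need not be concave. Nevertheless, its local maxima are almost global.

\begin{proposition}\label{prop:stable}
For every posterior with $V<\infty$, the following hold.
\begin{enumerate}[\em(i)]
\item Some profile attains $\Phi^*$, and it is $\varepsilon$-stable for every $\varepsilon$.
\item Every $\varepsilon$-stable profile is an equilibrium.
\item If $\mu$ has no atoms, every $\varepsilon$-stable profile satisfies $\Phi(p)\ge\Phi^*-\lambda(N)\log(e/\varepsilon)$.
\end{enumerate}
\end{proposition}

The idea behind (iii) is that agents can switch to the best convention on an event of probability $\varepsilon$. This yields at least a fraction $\varepsilon$ of the total gain, while the cost of noticing the event does not grow with $n$.

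Fix a sequence $\varepsilon_n\in(0,1)$ with $\log(1/\varepsilon_n)=o(n)$; a constant sequence will do. We say that \emph{play is stable} if each announcement is followed by an $\varepsilon_n$-stable profile, which we require to be a maximizer of $\Phi$ if the posterior has an atom. Our results apply to every such assignment of profiles that is measurable in $y$. The terms written $o(n)$ are uniform over these assignments and over the priors and announcements covered by the statement.

\subsection{Thresholds}

For $S\subset N$, let $b^S\in\R^N$ equal $(\Id-G_S)^{-1}\beta_S$ on $S$ and zero elsewhere, where $G_S$ and $\beta_S$ are the restrictions to $S$. This is the equilibrium response to a shock that only the populations in $S$ observe. Put $w(S)\equiv\beta\cdot b^S$.

A \emph{walk} is a sequence $\sigma=(i_0,\dots,i_k)$ in $N$, with $k\ge0$, whose weight
\[
g_\sigma\equiv\beta_{i_0}\alpha_{i_0i_1}\cdots\alpha_{i_{k-1}i_k}\beta_{i_k}
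\]
is positive. By the Neumann series, $w(S)$ is the total weight of the walks contained in $S$, and $\beta_ib_i^S$ is the total weight of those that start at $i$. In particular, $w$ is supermodular.

For $d>0$, let $S(d)$ be the largest maximizer of $w(S)-\lambda(S)/(2d)$. Reducing a variance $d$ by one small unit takes $1/(2d)$ units of information, so $S(d)$ is the best set of populations to learn that unit.

\begin{lemma}\label{lem:thresholds}
There are numbers $d_i\in(0,\infty)$ such that $S(d)=\{i\mid d_i\le d\}$ for all $d>0$. The numbers $x_i\equiv\lambda_i/(2d_i)$ satisfy $x(S)\ge w(S)$ for all $S\subset N$, with equality when $S=S(d)$.
\end{lemma}

We call $d_i$ the \emph{threshold} of $i$, and we list the distinct thresholds as $\delta_1<\dots<\delta_K$. The number $x_i$ is the share of $w(N)$ attributed to $i$. In the symmetric game, $K=1$, $x=\beta^2/(1-\alpha)$, and the threshold is
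\begin{equation}\label{eq:dstar}
d^*=\frac{\lambda(1-\alpha)}{2\beta^2}.
\end{equation}

\subsection{The value of the subgame}

Subtracting $\tilde\theta$ from the state and $b_i^N\tilde\theta$ from each $a_i$ lowers the potential by the constant $w(N)|\tilde\theta|^2$ and preserves equilibria. We therefore take $\tilde\theta=0$ when analyzing a given subgame. The opportunities of an isolated agent are described by
\[
\nu(R)\equiv\sup_{s:\ \I(s;\theta)\le R}\|\E[\theta|s]\|^2,\qquad
F(d)\equiv\sup_s\big\{\|\E[\theta|s]\|^2-2d\,\I(s;\theta)\big\},
\]
where $s$ ranges over all signals.

Given a profile, let $T_if\equiv\E[\,\E[f(\theta)|a_i]\,|\,\theta]$ be the average expectation of $f(\theta)$ in population $i$. For a walk $\sigma=(i_0,\dots,i_k)$, let
\[
C_\sigma\equiv\langle\theta,T_{i_0}T_{i_1}\cdots T_{i_k}\theta\rangle .
\]

\begin{lemma}[Weakest link]\label{lem:link}
For every posterior, profile, and walk, $C_\sigma\le\min_{i\in\sigma}\nu(I_i)$.
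\end{lemma}

To match this bound we use the following class of posteriors.

\begin{definition}
An announcement is \emph{normal} if every posterior is normal with the same covariance matrix $\Sigma$, whose eigenvalues we denote by $v_1,\dots,v_n\ge0$. It is \emph{limited} if $\theta=X+Z$, where $Z\sim\mathcal N(0,v_Z\Id)$ is independent of $(X,y)$ and $v_Z>\delta_K$ is a constant. In either case, the announcement and its posteriors are called \emph{regular}.
\end{definition}

A limited announcement is an arbitrary message from a policymaker who knows only $X$. The distribution of $X$ is also arbitrary. For regular posteriors, the isolated agent's problem has a classical solution, given by reverse water-filling and the Shannon lower bound \citep[Chapter 10]{coverthomas2006}. Let $\h$ denote differential entropy.

\begin{lemma}\label{lem:single}
For a regular posterior, $F(d)=V-m(d)-2d\,r(d)$, where the optimal squared error $m(d)$ and amount of information $r(d)$ are
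\begin{align*}
m(d)&=\sum_l\min\{v_l,d\},& r(d)&=\frac12\sum_l\log^+\frac{v_l}{d}&&\text{in the normal case},\\
m(d)&=nd,& r(d)&=\h(\mu)-\frac n2\log(2\pi ed)&&\text{in the limited case, for }d\le v_Z.
\end{align*}
Consequently, $F'=-2r$, and $r$ is absolutely continuous with $-n/(2d)\le r'(d)\le0$.
\end{lemma}

The next proposition holds for every $n$. It says that the network behaves like a collection of isolated agents with stakes $x_i$, up to a logarithmic error.

\begin{proposition}\label{prop:value}
Let $\bar\Phi\equiv\sum_ix_iF(d_i)$. For every posterior, $\Phi^*\le\bar\Phi$. If the posterior is regular, or if $K=1$, then
\[
\Phi^*\ge\bar\Phi-K\lambda(N)\Big(4+\log\Big(1+\frac{V}{2\delta_1}\Big)\Big).
\]
\end{proposition}

For the lower bound, all agents round the state to a point of one coarse codebook. Those with lower thresholds round the remainder using a second common codebook, and so on. Rounding errors play the role of the noise in a Gaussian signal, but they are the same for everyone who uses the codebook. The upper bound shows that no other pattern of overlapping information does better.

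We now describe all stable equilibria. Let $\E$ include the average over announcements.

\begin{proposition}\label{prop:structure}
Suppose that the announcement is regular and play is stable.
\begin{enumerate}[\em(i)]
\item For every $i$,
\[
\E|I_i-r(d_i)|=o(n),\qquad \E\big|\theta-\E[\theta|y,a_i]\big|^2=m(d_i)+o(n).
\]
\item Suppose that $\alpha_{ij}>0$ and $d_i\le d_j$, where $i=j$ is allowed. For two distinct agents of populations $i$ and $j$,
\[
\E\big|a_j-\E[a_j|y,a_i]\big|^2=o(n),\qquad \E|a_j-A_j|^2=o(n).
\]
\end{enumerate}
\end{proposition}

Part (ii) says that information is nested along every link. Linked populations with the same threshold know each other's actions, even if their attention costs differ.

\section{Total information}\label{sec:total}

We measure the uncertainty of population $i$ by $e_i\equiv\E|\theta-\E[\theta|y,a_i]|^2$ and its total information by $\I(y,a_i;\theta)=\I(y;\theta)+\E I_i$.

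\begin{proposition}\label{prop:total}
Suppose that play is stable.
\begin{enumerate}[\em(i)]
\item For every limited announcement,
\[
e_i=nd_i+o(n),\qquad \I(y,a_i;\theta)=\h(\theta)-\frac n2\log(2\pi ed_i)+o(n).
\]
\item For every normal announcement, $e_i=\sum_l\min\{v_l,d_i\}+o(n)$. If $\Sigma$ is nonsingular, then
\[
\I(y,a_i;\theta)=\h(\theta)-\frac12\sum_l\log\big(2\pi e\min\{v_l,d_i\}\big)+o(n).
\]
\end{enumerate}
\end{proposition}

The leading terms in (i) do not involve the announcement. Every unit of public information thus replaces exactly one unit of every agent's private information. In (ii), a more informative announcement lowers $\Sigma$ in the positive semidefinite order and hence lowers each ordered eigenvalue. It has no effect on the uncertainty of $i$ as long as all eigenvalues stay above $d_i$, and it never increases that uncertainty.

In the symmetric game, no restriction on the announcement is needed.

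\begin{proposition}\label{prop:anysignal}
Consider the symmetric game with $0<\alpha<1$, any prior, any announcement, and stable play. Then
\begin{equation}\label{eq:disp}
\E|a-A|^2\le\frac{\lambda}{\alpha}\Big(\log\frac{e}{\varepsilon_n}+4+\log\Big(1+\frac{\bar vn}{2d^*}\Big)\Big),
\end{equation}
and uncertainty is at most $nd^*+o(n)$. In particular, if the prior is $\mathcal N(0,\Id/\tau_\theta)$, no announcement raises uncertainty by more than $o(n)$ relative to silence.
\end{proposition}

\begin{remark}
In a Gaussian equilibrium of \citet{ui2022} with information fraction $\gamma>0$, dispersion is $\lambda\gamma/2$ per issue. By \eqref{eq:disp}, the $n$-fold copy of this equilibrium is not $\varepsilon_n$-stable for large $n$, however small $\alpha>0$ is.
\end{remark}

Under substitutability, common errors are a disadvantage, and the number of issues is irrelevant.

\begin{proposition}\label{prop:subst}
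Consider the symmetric game with $\alpha<0$ and a normal posterior with covariance matrix $\Id/\tau$. For every $n$, all equilibria have the same uncertainty, information cost, and welfare as the $n$-fold copy of the Gaussian equilibrium of the one-issue game.
\end{proposition}

Proposition 2 of \citet{ui2022} shows that total information in that equilibrium increases with $\tau$. Hence, in stable play with many issues, a higher public precision $\tau$ does not reduce total information under either kind of strategic interaction.

\section{The welfare effect of public information}\label{sec:welfare}

The material welfare generated by one unit of variance known exactly to $S$ is
\[
\omega(S)\equiv\sum_i\big(c_{1i}(b_i^S)^2+c_{3i}b_i^S\big)+\sum_{i,j}c_{2ij}b_i^Sb_j^S .
\]
Define the loss from leaving a variance $v$ undisclosed by
\begin{equation}\label{eq:L}
L(v)\equiv\int_0^v\Big(\omega(N)-\omega(S(u))+\frac{\lambda(S(u))}{2u}\Big)\dd u .
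\end{equation}

\begin{proposition}\label{prop:welfare}
Suppose that play is stable.
\begin{enumerate}[\em(i)]
\item For every limited announcement, $W=W^0+\lambda(N)\,\I(y;\theta)+o(n)$, where $W^0$ is welfare under silence.
\item For every normal announcement, $W=\omega(N)\E|\theta|^2-\sum_lL(v_l)+o(n)$.
\end{enumerate}
\end{proposition}

By (i), limited announcements are ranked by their mutual information with the state, for every network and every welfare function \eqref{eq:W}. A policymaker with limited knowledge should therefore disclose all of it.

By (ii), a marginal reduction of an undisclosed variance $v$ is beneficial if and only if
\[
\omega(N)-\omega(S(v))+\frac{\lambda(S(v))}{2v}>0 .
\]
The populations in $S(v)$ would have learned the marginal unit anyway, and they save its cost. The others learn it only because it is announced, which changes material welfare by $\omega(N)-\omega(S(v))$. Public information can thus do harm only by informing agents who had chosen to stop learning.

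\section{The optimal disclosure rule}\label{sec:optimal}

We call an announcement \emph{asymptotically optimal} within a class if, under stable play, its welfare is within $o(n)$ of the supremum over that class.

\begin{proposition}\label{prop:normalopt}
Suppose that the prior is normal and all eigenvalues of its covariance matrix are at least $\delta_K$. Let $v^*$ minimize $L$ over the finite set $\{0,\delta_1,\dots,\delta_K\}$. Then $\Sigma=v^*\Id$ is asymptotically optimal among normal announcements.
\end{proposition}

The choice $v^*=0$ is full disclosure. The choice $v^*=\delta_k$ says just enough to make the populations with thresholds $\delta_k$ or higher stop acquiring information.

In the symmetric game, welfare can be written as
\begin{equation}\label{eq:zetaeta}
W=\zeta\,\E|a-A|^2+\eta\,\E|A|^2-\lambda\,\E I
\end{equation}
in every equilibrium, where $\zeta=c_1+c_3/\beta$ and $\eta=c_1+c_2+(1-\alpha)c_3/\beta$ are the weights on dispersion and volatility \citep{uiyoshizawa2015}.

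\begin{proposition}\label{prop:allopt}
Consider the symmetric game with $0<\alpha<1$ and prior $\mathcal N(0,\Id/\tau_\theta)$, where $\tau_\theta\le\tau^*\equiv2\beta^2/(\lambda(1-\alpha))$. Among all announcements, full disclosure is asymptotically optimal if and only if $\eta\ge0$. If $\eta<0$, the normal announcement with $\Sigma=\Id/\tau^*$ is asymptotically optimal.
\end{proposition}

The weight on dispersion, which is central to the one-issue rule, plays no role here.

\begin{remark}
Two cases are left open. We do not treat networks that mix complements and substitutes. When $K>1$, we do not treat announcements that are neither normal nor limited. The upper bound in Proposition \ref{prop:value} still holds for them, but we do not claim that it is attained.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Investment and beauty contest games}

Take the symmetric game with $0<\alpha<1$, prior precision $\tau_\theta$, and posterior precision $\tau$ on each issue. Then $\omega(N)=\eta\beta^2/(1-\alpha)^2$, and Propositions \ref{prop:total} and \ref{prop:welfare} read as follows.

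\begin{corollary}
Under stable play, total information and welfare per issue converge to
\[
\frac12\log\frac{\max\{\tau,\tau^*\}}{\tau_\theta}\qquad\text{and}\qquad
\frac{\eta\beta^2}{(1-\alpha)^2}\Big(\frac1{\tau_\theta}-\frac1{\max\{\tau,\tau^*\}}\Big)-\frac\lambda2\log^+\frac{\tau^*}{\tau}.
\]
\end{corollary}

The weight $\eta$ is positive for total profit in the investment game \citep{angeletospavan2004} and for the accuracy criterion in the beauty contest \citep{morrisshin2002}. In both, limiting welfare is therefore strictly increasing in $\tau$ for every degree of complementarity. In the Gaussian equilibrium, it falls over a range of $\tau$ when complementarity is strong \citep{ui2022}.

\subsection{Networks of firms}

Let material welfare be the sum of the payoffs \eqref{eq:payoff}. Then $\omega(S)=|b^S|^2$, which increases with $S$. The integrand in \eqref{eq:L} is positive, so more precise normal announcements raise total net profit in every network.

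To see the thresholds at work, take two firms with $\beta_1=\beta_2=1$, $\alpha_{12}=\alpha\in(0,1)$, $\alpha_{11}=\alpha_{22}=0$, and $\lambda_1\le\lambda_2$. Then $w(\{i\})=1$ and $w(N)=2/(1-\alpha)$. If $\lambda_2/\lambda_1>(1+\alpha)/(1-\alpha)$, then
\[
d_1=\frac{\lambda_1}{2}<d_2=\frac{\lambda_2(1-\alpha)}{2(1+\alpha)},
\]
and firm 1 knows what firm 2 does and learns more besides. Otherwise, $d_1=d_2=(\lambda_1+\lambda_2)(1-\alpha)/4$. The firms then acquire the same amount of information and know each other's actions, although their costs differ.

\appendix

\section{Proofs for Section \ref{sec:subgame}}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
Let $\pi=(\pi_i)$ and $q=(q_i)$ be families of probability measures on $\R^n$. Assume that $Q(\pi)\equiv\sum_i\int|a|^2\dd\pi_i$ is finite, and let $\bar\pi_i$ be the mean of $\pi_i$. Define
\[
\phi(\pi,q,\theta)\equiv\sum_i\big(2\beta_i\theta\cdot\bar\pi_i-\lambda_i\KL(\pi_i\|q_i)\big)-Q(\pi)+\sum_{i,j}\alpha_{ij}\bar\pi_i\cdot\bar\pi_j .
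\]
Mutual information is the minimum over $q_i$ of $\E\,\KL(p_i(\theta)\|q_i)$, attained at the marginal law of $a_i$. Hence
\begin{equation}\label{eq:var}
\Phi(p)\ge\E\,\phi(p(\theta),q,\theta)\quad\text{for all }q,
\end{equation}
with equality when $q$ consists of the marginals of $p$. Since the last sum in $\phi$ is at most $\rho Q(\pi)$,
\begin{equation}\label{eq:coercive}
\phi(\pi,q,\theta)\le\frac{2|\beta|^2|\theta|^2}{1-\rho}-\frac{1-\rho}{2}Q(\pi)-\sum_i\lambda_i\KL(\pi_i\|q_i).
\end{equation}

(i) Each set $\{Q\le c\}$ is weakly compact. On it the means are continuous and $Q$ is lower semicontinuous. Also, $\KL$ is jointly lower semicontinuous. By \eqref{eq:coercive}, the supremum $\psi(q,\theta)\equiv\sup_\pi\phi(\pi,q,\theta)$ is therefore attained, and $\psi$ is upper semicontinuous.

Take a maximizing sequence of profiles, with marginals $q^k$. By \eqref{eq:coercive}, the $q^k$ have bounded second moments, so a subsequence converges weakly to some $q$. Fatou's lemma, with the upper bound in \eqref{eq:coercive}, gives
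\[
\Phi^*\le\limsup_k\E\psi(q^k,\theta)\le\E\psi(q,\theta).
\]
Choose a maximizer $p(\theta)$ of $\phi(\cdot,q,\theta)$ that is measurable up to a null set \citep[Proposition 7.50]{bertsekasshreve1978}. By \eqref{eq:coercive}, $p$ has finite second moments and costs. By \eqref{eq:var}, $\Phi(p)\ge\Phi^*$.

(ii) Let $U_i$ be the net payoff of an agent of population $i$ against $p$, and let $p_i'$ be another strategy, with average action $A_i'$. Replace $p_i$ by $(1-s)p_i+sp_i'$, where $0<s\le\varepsilon$. Mutual information is convex in the strategy and $G$ is symmetric. Hence $\Phi$ rises by at least
\[
s\big(U_i(p_i')-U_i(p_i)\big)+s^2\alpha_{ii}\|A_i'-A_i\|^2 .
\]
Stability forces $U_i(p_i')\le U_i(p_i)$.

(iii) Let $p^*$ attain $\Phi^*$, and let $q^*$ and $q$ be the marginals of $p^*$ and $p$. The function
\[
J(\theta)\equiv\phi(p^*(\theta),q^*,\theta)-\phi(p(\theta),q,\theta)
\]
is integrable with mean $\Phi^*-\Phi(p)$. As $\mu$ has no atoms, there is an event $B$ of probability $\varepsilon$ on which $J$ takes its highest values, and then $\E[J1_B]\ge\varepsilon\E J$.

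Let $p'$ equal $p^*$ on $B$ and $p$ elsewhere, and let $q'=\varepsilon q^*+(1-\varepsilon)q$. Replacing $q_i^*$ by $q_i'$ raises a divergence by at most $\log(1/\varepsilon)$. Replacing $q_i$ by $q_i'$ raises it by at most $\log(1/(1-\varepsilon))$. By stability and \eqref{eq:var},
\[
0\ge\Phi(p')-\Phi(p)\ge\varepsilon\big(\Phi^*-\Phi(p)\big)-\lambda(N)\Big(\varepsilon\log\frac1\varepsilon+(1-\varepsilon)\log\frac1{1-\varepsilon}\Big).
\]
The last bracket is at most $\varepsilon\log(e/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thresholds}]
Let $f_d(S)=w(S)-\lambda(S)/(2d)$. If $d\le d'$ and the sets $S$ and $S'$ maximize $f_d$ and $f_{d'}$, then supermodularity gives
\[
f_{d'}(S\cup S')-f_{d'}(S')\ge f_{d'}(S)-f_{d'}(S\cap S')\ge f_d(S)-f_d(S\cap S')\ge0 .
\]
Thus a largest maximizer exists and increases with $d$. Because $f_d$ is continuous in $d$, the step function $S(d)$ is right-continuous. It is empty for small $d$. It equals $N$ for large $d$, because adding $i$ to a set raises $w$ by at least $\beta_i^2$. This proves the first claim.

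Put $S_0=\emptyset$ and $S_k=S(\delta_k)$. By continuity, both $S_{k-1}$ and $S_k$ maximize $f_{\delta_k}$. Hence, for $D\subset S_k\setminus S_{k-1}$,
\[
w(S_{k-1}\cup D)-w(S_{k-1})\le\lambda(D)/(2\delta_k)=x(D),
\]
with equality for $D=S_k\setminus S_{k-1}$. Summing these equalities gives $w(S_k)=x(S_k)$. For arbitrary $S$, take $D_k=S\cap(S_k\setminus S_{k-1})$. By supermodularity,
\[
w(S\cap S_k)-w(S\cap S_{k-1})\le w(S_{k-1}\cup D_k)-w(S_{k-1})\le x(D_k).
\]
Summing over $k$ gives $w(S)\le x(S)$.
\end{proof}

In the rest of this appendix, $P_if\equiv\E[f(\theta)|a_i]$. The adjoint $P_i^*$ is conditional expectation given $\theta$, and $T_i=P_i^*P_i$. Thus $T_i$ is a self-adjoint contraction. It is induced by a Markov kernel that preserves $\mu$: draw an action given the state, and then draw a new state given the action.

\begin{proof}[Proof of Lemma \ref{lem:link}]
Fix a position $l$ in $\sigma$ and let $i=i_l$. By self-adjointness,
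\[
C_\sigma=\langle P_if,P_if'\rangle,\qquad f=T_{i_{l-1}}\cdots T_{i_0}\theta,\quad f'=T_{i_{l+1}}\cdots T_{i_k}\theta,
\]
where an empty product is the identity. A composition of kernels that preserve $\mu$ also preserves $\mu$. Hence there is a random variable $\theta'$ with law $\mu$ and $\E[\theta'|\theta]=f(\theta)$, and we may take it independent of $a_i$ given $\theta$. Then $P_if=\E[\theta'|a_i]$, and $\I(a_i;\theta')\le I_i$ by the data processing inequality. Since $\theta'$ has the same law as $\theta$, the definition of $\nu$ gives $\|P_if\|^2\le\nu(I_i)$. The same bound holds for $f'$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:series}
Every profile satisfies $\Phi(p)\le\sum_\sigma g_\sigma C_\sigma-\sum_i\lambda_iI_i$. In an equilibrium,
\begin{equation}\label{eq:series}
a_i=\sum_{\sigma=(i,i_1,\dots,i_k)}\frac{g_\sigma}{\beta_i}\,P_iT_{i_1}\cdots T_{i_k}\theta .
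\end{equation}
\end{lemma}

\begin{proof}
Let $H_i$ be the space of square-integrable $\R^n$-valued functions of $a_i$. On $\bigoplus_iH_i$, define $(\mathcal Bz)_i=\sum_j\alpha_{ij}P_iP_j^*z_j$. This operator is self-adjoint, and
\[
|\langle z,\mathcal Bz\rangle|\le\sum_{i,j}\alpha_{ij}\|z_i\|\|z_j\|\le\rho\|z\|^2 .
\]
With $a=(a_i)_i$ and $f=(\beta_iP_i\theta)_i$, completing the square gives
\[
\Phi(p)+\sum_i\lambda_iI_i=2\langle a,f\rangle-\langle a,(\Id-\mathcal B)a\rangle\le\sum_{k\ge0}\langle f,\mathcal B^kf\rangle=\sum_\sigma g_\sigma C_\sigma .
\]
In an equilibrium, $a_i=\E[t_i|a_i]$, since otherwise the action $\E[t_i|a_i]$ would earn more at no greater cost. This says $a=f+\mathcal Ba$. Hence $a=\sum_k\mathcal B^kf$, which is \eqref{eq:series}.
\end{proof}

We use Theorem 1 of \citet{lielgamal2018} in the following form. Their bound is stated in bits and implies this one in natural units. Here $\mathrm H$ is Shannon entropy.

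\begin{lemma}[Strong functional representation]\label{lem:sfrl}
Let $X$ and $Y$ be Euclidean random vectors with $J=\I(X;Y)<\infty$. There are a random element $\xi$ independent of $X$ and a measurable function $g$ such that $(X,g(X,\xi))$ has the law of $(X,Y)$ and $\mathrm H(g(X,\xi)\,|\,\xi)\le J+\log(1+J)+4$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:value}]
\emph{Upper bound.} Write $\nu_i=\nu(I_i)$. By Lemma \ref{lem:thresholds},
\[
\sum_\sigma g_\sigma\min_{i\in\sigma}\nu_i=\int_0^\infty w(\{i\mid\nu_i>u\})\,\dd u\le\int_0^\infty x(\{i\mid\nu_i>u\})\,\dd u=\sum_ix_i\nu_i .
\]
By definition, $\nu_i-2dI_i\le F(d)$ for every $d>0$. With Lemmas \ref{lem:series} and \ref{lem:link} and $\lambda_i=2d_ix_i$, we obtain
\begin{align}
\Phi(p)&\le\sum_\sigma g_\sigma C_\sigma-\sum_i\lambda_iI_i\le\sum_\sigma g_\sigma\min_{i\in\sigma}\nu_i-\sum_i\lambda_iI_i\notag\\
&\le\sum_ix_i(\nu_i-2d_iI_i)\le\bar\Phi .\label{eq:chain}
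\end{align}

\emph{Lower bound for regular posteriors.} Put $\delta_0=0$, $\delta_{K+1}=\infty$, and $S_k=S(\delta_k)$. We represent $\mu$ as the law of a sum $Z_0+\dots+Z_K$ of independent centered layers.
\begin{itemize}
\item In the normal case, $Z_k$ is normal with the eigenvectors of $\Sigma$ and with eigenvalues $\min\{v_l,\delta_{k+1}\}-\min\{v_l,\delta_k\}$.
\item In the limited case, $Z_k\sim\mathcal N(0,(\delta_{k+1}-\delta_k)\Id)$ for $k<K$. The law of $Z_K$ is the centered posterior of $X$ convolved with $\mathcal N(0,(v_Z-\delta_K)\Id)$.
\end{itemize}
Let $R_k=Z_0+\dots+Z_k$ and $J_k=\I(R_k;Z_k)$. For $1\le k\le K$, direct calculation gives
\begin{equation}\label{eq:layers}
\sum_{l\ge k}\|Z_l\|^2=V-m(\delta_k),\qquad\sum_{l\ge k}J_l=r(\delta_k).
\end{equation}
Since $F(\delta_1)\ge0$, we also have $J_k\le r(\delta_1)\le V/(2\delta_1)$.

Apply Lemma \ref{lem:sfrl} to each pair $(R_k,Z_k)$ to obtain $g_k$ and $\xi_k$. Take $\theta,\xi_1,\dots,\xi_K$ independent, and let $\xi=(\xi_k)_k$. Starting from $\hat R_K=\theta$, define for $k=K,\dots,1$
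\[
\hat Z_k=g_k(\hat R_k,\xi_k),\qquad\hat R_{k-1}=\hat R_k-\hat Z_k .
\]
The seed $\xi_k$ is independent of all variables constructed before step $k$. By downward induction, $(\hat Z_K,\dots,\hat Z_k,\hat R_{k-1})$ therefore has the law of $(Z_K,\dots,Z_k,R_{k-1})$. Moreover,
\[
\mathrm H(\hat Z_k|\xi)\le\mathrm H(\hat Z_k|\xi_k)\le J_k+\ell,\qquad\ell\equiv4+\log\big(1+V/(2\delta_1)\big).
\]

For each fixed value of $\xi$, consider the profile
\[
a_i=\sum_{k=1}^Kb_i^{S_k}\hat Z_k .
\]
Each action is a function of $\theta$, so $A_i=a_i$. The action $a_i$ involves only the layers with $\delta_k\ge d_i$. By \eqref{eq:layers}, the average of $I_i$ over $\xi$ is thus at most $r(d_i)+K\ell$. Averaged over $\xi$, the layers are orthogonal, and $2\beta\cdot b^S-b^S\cdot(\Id-G)b^S=w(S)$. The average of the potential before information costs is therefore
\[
\sum_{k=1}^Kw(S_k)\|Z_k\|^2=\sum_{k=1}^Kx(S_k)\|Z_k\|^2=\sum_ix_i\big(V-m(d_i)\big).
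\]
By Lemma \ref{lem:single}, the average potential is at least $\bar\Phi-K\lambda(N)\ell$. Hence so is $\Phi^*$.

\emph{Lower bound for $K=1$.} Take any signal $s$ for which $z=\E[\theta|s]$ and $J=\I(z;\theta)$ satisfy $\|z\|^2-2\delta_1J\ge0$. Then $J\le V/(2\delta_1)$. Represent $z$ as $g(\theta,\xi)$ by Lemma \ref{lem:sfrl}, and set $a_i=b_i^Ng(\theta,\xi)$ for each fixed $\xi$. Since $\lambda(N)=2\delta_1w(N)$, the average potential is at least
\[
w(N)\big(\|z\|^2-2\delta_1J\big)-\lambda(N)\ell .
\]
The supremum of this expression over $s$ is $\bar\Phi-\lambda(N)\ell$.
\end{proof}

Under stable play, Propositions \ref{prop:stable} and \ref{prop:value} imply that, if the announcement is regular or $K=1$,
\begin{equation}\label{eq:Gamma}
\Phi(p)\ge\bar\Phi-\Gamma,\qquad\Gamma\equiv\lambda(N)\log\frac{e}{\varepsilon_n}+K\lambda(N)\Big(4+\log\Big(1+\frac V{2\delta_1}\Big)\Big).
\end{equation}
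Since $\E V\le\bar vn$, Jensen's inequality gives $\E\Gamma=o(n)$. The same is then true of $\Delta\equiv\sqrt{n\Gamma}+\Gamma$. For a walk $\sigma$, let $d_\sigma\equiv\max_{i\in\sigma}d_i$.

\begin{lemma}\label{lem:approx}
If the posterior is regular and \eqref{eq:Gamma} holds, then
\[
|I_i-r(d_i)|\le M\Delta,\qquad|C_\sigma-(V-m(d_\sigma))|\le M_\sigma\Delta .
\]
The constants depend only on the parameters of the game, on $v_Z$, and in the second case on $\sigma$.
\end{lemma}

\begin{proof}
Each inequality in \eqref{eq:chain} has slack at most $\Gamma$, and the second and the last hold term by term. Hence
\begin{equation}\label{eq:slack}
0\le\min_{i\in\sigma}\nu_i-C_\sigma\le\Gamma/g_\sigma,\qquad0\le F(d_i)-(\nu_i-2d_iI_i)\le\Gamma/x_i .
\end{equation}
Let $u_0=\delta_1/2$ in the normal case and $u_0=\min\{\delta_1/2,\,v_Z-\delta_K\}$ in the limited case. For $|u|\le u_0$, Lemma \ref{lem:single} gives
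\[
\nu_i-2(d_i+u)I_i\le F(d_i+u)\le F(d_i)-2u\,r(d_i)+nu^2/\delta_1 .
\]
Together with \eqref{eq:slack}, this yields
\[
2u\big(r(d_i)-I_i\big)\le\Gamma/x_i+nu^2/\delta_1 .
\]
Taking $u=\pm\min\{u_0,\sqrt{\Gamma/n}\}$ proves the first bound. Next, \eqref{eq:slack} and the formula for $F$ give
\[
|\nu_i-(V-m(d_i))|\le2d_iM\Delta+\Gamma/x_i .
\]
As $m$ is nondecreasing, the second bound follows from the first part of \eqref{eq:slack}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}]
For the walk $(i)$, $C_{(i)}=\|\E[\theta|a_i]\|^2$. Part (i) thus follows from Lemma \ref{lem:approx}.

For (ii), write $\sigma'\circ\sigma$ for the sequence obtained by running $\sigma'$ backward and then $\sigma$ forward. By \eqref{eq:series} and $A_i=P_i^*a_i$, the following moments are sums of terms $C_\chi$.
\begin{itemize}
\item For $\langle a_i,\theta\rangle$, the sum is over walks $\sigma$ from $i$, with $\chi=\sigma$ and weight $g_\sigma/\beta_i$.
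\item For $\|a_i\|^2$, it is over pairs of walks from $i$, with weight $g_\sigma g_{\sigma'}/\beta_i^2$. Here $\chi$ is $\sigma'\circ\sigma$ with the two initial entries merged.
\item For $\langle A_i,A_j\rangle$, it is over walks $\sigma'$ from $i$ and $\sigma$ from $j$, with $\chi=\sigma'\circ\sigma$ and weight $g_\sigma g_{\sigma'}/(\beta_i\beta_j)$.
\item For $\|P_iA_j\|^2$, it is over pairs of walks from $j$, with weight $g_\sigma g_{\sigma'}/\beta_j^2$. Here $\chi$ is $\sigma'\circ\sigma$ with $i$ inserted between the two initial entries.
\end{itemize}
Each $\chi$ is a walk, provided that $\alpha_{ij}>0$ in the last two cases. Since $|C_\chi|\le V$ and $0\le V-m(d_\chi)\le V$, Lemma \ref{lem:approx} gives
\[
\frac1n\E\big|C_\chi-(V-m(d_\chi))\big|\le\min\{2\bar v,\ M_\chi\E\Delta/n\}\to0 .
\]
The weights are summable and do not depend on $n$. By dominated convergence,
\begin{equation}\label{eq:replace}
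\text{replacing every $C_\chi$ by $V-m(d_\chi)$ changes each moment by $o(n)$ in mean.}
\end{equation}

Suppose that $\alpha_{ij}>0$ and $d_i\le d_j$. Inserting $i$ into a walk that contains $j$ does not change $d_\chi$. Hence $\E[\|a_j\|^2-\|P_iA_j\|^2]=o(n)$. Actions of distinct agents are independent given $\theta$, so $\E[a_j|a_i]=P_iA_j$ and
\[
\|a_j\|^2-\|P_iA_j\|^2=\|a_j-\E[a_j|a_i]\|^2=\|a_j-A_j\|^2+\|A_j-\E[a_j|a_i]\|^2 .
\]
Both claims in (ii) follow.
\end{proof}

\section{Proofs for Section \ref{sec:total}}

\begin{proof}[Proof of Proposition \ref{prop:total}]
Combine Proposition \ref{prop:structure}(i) and Lemma \ref{lem:single} with the identities $\I(y,a_i;\theta)=\I(y;\theta)+\E I_i$ and $\I(y;\theta)=\h(\theta)-\E\h(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anysignal}]
Fix a posterior. Let $b=\beta/(1-\alpha)$, $z=a/b$, $\hat e=\|\theta-z\|^2$, and $D=\|a-A\|^2$. Completing the square gives
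\[
\Phi(p)=x\,(V-\hat e-2d^*I)-\alpha D .
\]
The bracket is at most $F(d^*)$, and $\bar\Phi=xF(d^*)$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:two}
\alpha D\le\Gamma,\qquad F(d^*)-(V-\hat e-2d^*I)\le\Gamma/x .
\end{equation}
Averaging the first inequality and using Jensen's inequality proves \eqref{eq:disp}.

Let $\varphi(v)=v-d^*-d^*\log(v/d^*)$ for $v>d^*$, and let $\varphi(v)=0$ otherwise. This function is convex and nondecreasing, and it is positive for $v>d^*$. Suppose that $v\equiv\hat e/n>d^*$. Supplement $z$ with the signal $s=\theta+\text{noise}$, where the noise is independent and normal with variance $\kappa$ on each issue and $1/\kappa=1/d^*-1/v$. The estimator $z+v(s-z)/(v+\kappa)$ has squared error $nd^*$. Because the normal law maximizes entropy for a given second moment,
\[
\I(s;\theta|z)\le\frac n2\log\Big(1+\frac v\kappa\Big)=\frac n2\log\frac v{d^*}.
\]
Hence $F(d^*)\ge V-\hat e-2d^*I+n\varphi(v)$. By \eqref{eq:two}, $n\varphi(\hat e/n)\le\Gamma/x$, and this also holds trivially when $v\le d^*$. Jensen's inequality gives $\varphi(\E\hat e/n)\to0$, so
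\begin{equation}\label{eq:ehat}
\E\hat e\le nd^*+o(n).
\end{equation}
Uncertainty is at most $\E\hat e$. Under the normal prior, it is also at most $n/\tau_\theta$, while under silence it equals $n\min\{1/\tau_\theta,d^*\}+o(n)$ by Proposition \ref{prop:total}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:subst}]
Let $p$ and $p'$ be equilibria with average actions $A$ and $A'$. Add the inequality stating that $p$ is at least as good as $p'$ against $A$ to the one stating that $p'$ is at least as good as $p$ against $A'$. The result is $2\alpha\|A-A'\|^2\ge0$, so $A=A'$.

In the one-issue Gaussian equilibrium, the centered target is $k\theta$ for some $k>0$ \citep[Proposition 1]{ui2022}. Its $n$-fold copy is an equilibrium, because the optimum in Lemma \ref{lem:single} is attained issue by issue. Every equilibrium therefore has the target $k\theta$. Its action satisfies $a=k\E[\theta|a]$ and attains $F(d)$ for $d=\lambda/(2k^2)$.

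The affine function $d'\mapsto\|\E[\theta|a]\|^2-2d'I$ lies below $F$ and touches it at $d$. Since $F'=-2r$, it follows that $I=r(d)$ and $\|\E[\theta|a]\|^2=V-m(d)$. This determines uncertainty, the cost, and $\|a\|^2$. The other terms of welfare depend only on $A$.
\end{proof}

\section{Proofs for Section \ref{sec:welfare}}

\begin{proof}[Proof of Proposition \ref{prop:welfare}]
A walk $\chi$ is contained in $S(u)$ if and only if $u\ge d_\chi$. Hence
\[
V-m(d_\chi)=V-\int_0^{\delta_K}\big(1-1\{\chi\subset S(u)\}\big)m'(u)\,\dd u .
\]
Consider the expansions of $\langle a_i,\theta\rangle$, $\|a_i\|^2$, and $\langle A_i,A_j\rangle$ in the proof of Proposition \ref{prop:structure}. The total weights of the terms with $\chi\subset S$ are $b_i^S$, $(b_i^S)^2$, and $b_i^Sb_j^S$, respectively. By \eqref{eq:replace}, the material welfare of the centered subgame is, up to $o(n)$ in mean,
\[
\omega(N)V-\int_0^{\delta_K}\big(\omega(N)-\omega(S(u))\big)m'(u)\,\dd u .
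\]
Centered actions have mean zero by \eqref{eq:series}, so undoing the centering adds $\omega(N)|\tilde\theta|^2$. Since $\E[V+|\tilde\theta|^2]=\E|\theta|^2$, Proposition \ref{prop:structure}(i) gives
\[
W=\omega(N)\E|\theta|^2-\int_0^{\delta_K}\big(\omega(N)-\omega(S(u))\big)m'(u)\,\dd u-\sum_i\lambda_i\E r(d_i)+o(n).
\]

For a limited announcement, $m'=n$ and $\E r(d_i)=\h(\theta)-\I(y;\theta)-\frac n2\log(2\pi ed_i)$. Silence is also limited, and comparing the two proves (i).

For a normal announcement, $m'(u)$ is the number of eigenvalues above $u$. Moreover, $S(u)=N$ for $u\ge\delta_K$, and
\[
\sum_i\frac{\lambda_i}2\log^+\frac v{d_i}=\int_0^v\frac{\lambda(S(u))}{2u}\,\dd u .
\]
This proves (ii).
\end{proof}

\section{Proofs for Section \ref{sec:optimal}}

\begin{proof}[Proof of Proposition \ref{prop:normalopt}]
Between consecutive points of $\{0,\delta_1,\dots,\delta_K\}$, the set $S(u)$ is constant and the integrand in \eqref{eq:L} is nonincreasing. Hence $L$ is concave on each such interval. Above $\delta_K$, the integrand is $\lambda(N)/(2u)>0$. Thus $v^*$ minimizes $L$ over $[0,\infty)$. The matrix $v^*\Id$ is dominated by the prior covariance matrix, so some normal announcement induces it. The claim follows from Proposition \ref{prop:welfare}(ii).
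\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:allopt}]
Take any announcement. Let $b=\beta/(1-\alpha)$, $\bar D=\E|a-A|^2$, and $\bar e=\E|\theta-a/b|^2$. The last equals $\E\hat e$ in \eqref{eq:ehat}. The equilibrium condition $a=\E[t|y,a]$ implies
\[
\beta\,\E[a\cdot\theta]=\bar D+(1-\alpha)\E|A|^2 .
\]
Substituting this into \eqref{eq:W} gives \eqref{eq:zetaeta}. Substituting it into the expansion of $\bar e$ gives
\[
\E|A|^2=b^2\Big(\frac n{\tau_\theta}-\bar e\Big)-\frac{1+\alpha}{1-\alpha}\bar D .
\]
By \eqref{eq:disp}, $\bar D=o(n)$, and therefore
\[
W=\eta b^2\Big(\frac n{\tau_\theta}-\bar e\Big)-\lambda\E I+o(n).
\]
We have $\E I\ge0$. By \eqref{eq:ehat} and $\tau^*=1/d^*$, we also have $0\le\bar e\le n/\tau^*+o(n)$. Hence every announcement satisfies
\[
\frac Wn\le b^2\max\Big\{\frac\eta{\tau_\theta},\ \frac\eta{\tau_\theta}-\frac\eta{\tau^*}\Big\}+o(1).
\]
By Proposition \ref{prop:welfare}(ii), full disclosure attains the first value and $\Sigma=\Id/\tau^*$ attains the second. The second is strictly larger exactly when $\eta<0$.
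\end{proof}

\begin{thebibliography}{99}

\bibitem[Angeletos and Pavan(2004)]{angeletospavan2004} Angeletos, G.-M., Pavan, A., 2004. Transparency of information and coordination in economies with investment complementarities. \emph{American Economic Review} 94, 91--98.

\bibitem[Ballester et al.(2006)]{ballester2006} Ballester, C., Calv\'o-Armengol, A., Zenou, Y., 2006. Who's who in networks. Wanted: The key player. \emph{Econometrica} 74, 1403--1417.

\bibitem[Bertsekas and Shreve(1978)]{bertsekasshreve1978} Bertsekas, D. P., Shreve, S. E., 1978. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press.

\bibitem[Colombo et al.(2014)]{colombo2014} Colombo, L., Femminis, G., Pavan, A., 2014. Information acquisition and welfare. \emph{Review of Economic Studies} 81, 1438--1483.

\bibitem[Cover and Thomas(2006)]{coverthomas2006} Cover, T. M., Thomas, J. A., 2006. \emph{Elements of Information Theory}, 2nd ed. Wiley.

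\bibitem[Cuff et al.(2010)]{cuff2010} Cuff, P., Permuter, H., Cover, T. M., 2010. Coordination capacity. \emph{IEEE Transactions on Information Theory} 56, 4181--4206.

\bibitem[Denti(2017)]{denti2017} Denti, T., 2017. Network effects in information acquisition. Working paper.

\bibitem[Denti(2023)]{denti2023} Denti, T., 2023. Unrestricted information acquisition. \emph{Theoretical Economics} 18, 1101--1140.

\bibitem[Edhan and Isopi(2026)]{edhanisopi2026} Edhan, O., Isopi, A., 2026. Information acquisition in coordination games with heterogeneous players. arXiv:2612.03633.

\bibitem[Equitz and Cover(1991)]{equitzcover1991} Equitz, W. H. R., Cover, T. M., 1991. Successive refinement of information. \emph{IEEE Transactions on Information Theory} 37, 269--275.

\bibitem[Fujishige(1980)]{fujishige1980} Fujishige, S., 1980. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research} 5, 186--196.

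\bibitem[Golub and Morris(2017)]{golubmorris2017} Golub, B., Morris, S., 2017. Expectations, networks, and conventions. Working paper.

\bibitem[Gossner et al.(2006)]{gossner2006} Gossner, O., Hern\'andez, P., Neyman, A., 2006. Optimal use of communication resources. \emph{Econometrica} 74, 1603--1636.

\bibitem[H\'ebert and La'O(2023)]{hebertlao2023} H\'ebert, B., La'O, J., 2023. Information acquisition, efficiency, and nonfundamental volatility. \emph{Journal of Political Economy} 131, 2666--2723.

\bibitem[Hellwig and Veldkamp(2009)]{hellwigveldkamp2009} Hellwig, C., Veldkamp, L., 2009. Knowing what others know: Coordination motives in information acquisition. \emph{Review of Economic Studies} 76, 223--251.

\bibitem[Herskovic and Ramos(2020)]{herskovicramos2020} Herskovic, B., Ramos, J., 2020. Acquiring information through peers. \emph{American Economic Review} 110, 2128--2152.

\bibitem[Leister(2020)]{leister2020} Leister, C. M., 2020. Information acquisition and welfare in network games. \emph{Games and Economic Behavior} 122, 453--475.

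\bibitem[Leister et al.(2022)]{leister2022} Leister, C. M., Zenou, Y., Zhou, J., 2022. Social connectedness and local contagion. \emph{Review of Economic Studies} 89, 372--410.

\bibitem[Le Treust and Tomala(2019)]{letreusttomala2019} Le Treust, M., Tomala, T., 2019. Persuasion with limited communication capacity. \emph{Journal of Economic Theory} 184, 104940.

\bibitem[Li and El Gamal(2018)]{lielgamal2018} Li, C. T., El Gamal, A., 2018. Strong functional representation lemma and applications to coding theorems. \emph{IEEE Transactions on Information Theory} 64, 6967--6978.

\bibitem[Morris and Shin(2002)]{morrisshin2002} Morris, S., Shin, H. S., 2002. Social value of public information. \emph{American Economic Review} 92, 1521--1534.

\bibitem[Myatt and Wallace(2019)]{myattwallace2019} Myatt, D. P., Wallace, C., 2019. Information acquisition and use by networked players. \emph{Journal of Economic Theory} 182, 360--401.

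\bibitem[Radner(1962)]{radner1962} Radner, R., 1962. Team decision problems. \emph{Annals of Mathematical Statistics} 33, 857--881.

\bibitem[Rigos(2022)]{rigos2022} Rigos, A., 2022. The normality assumption in coordination games with flexible information acquisition. \emph{Journal of Economic Theory} 203.

\bibitem[Sandholm(2001)]{sandholm2001} Sandholm, W. H., 2001. Potential games with continuous player sets. \emph{Journal of Economic Theory} 97, 81--108.

\bibitem[Sims(2003)]{sims2003} Sims, C. A., 2003. Implications of rational inattention. \emph{Journal of Monetary Economics} 50, 665--690.

\bibitem[Ui(2009)]{ui2009} Ui, T., 2009. Bayesian potentials and information structures: Team decision problems revisited. \emph{International Journal of Economic Theory} 5, 271--291.

\bibitem[Ui(2022)]{ui2022} Ui, T., 2022. Impacts of public information on flexible information acquisition. arXiv:2204.09250.

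\bibitem[Ui and Yoshizawa(2015)]{uiyoshizawa2015} Ui, T., Yoshizawa, Y., 2015. Characterizing social value of information. \emph{Journal of Economic Theory} 158, 507--535.

\bibitem[Yang(2015)]{yang2015} Yang, M., 2015. Coordination with flexible information acquisition. \emph{Journal of Economic Theory} 158, 721--738.

\end{thebibliography}

\end{document}
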